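\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathfrak M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[$k$-plane transforms without decay assumptions]
{Null Spaces and Ranges of $k$-Plane Transforms without Decay Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le k\le n-1$ we construct a nonzero harmonic function on $\R^n$ whose integral over each $k$-dimensional plane converges absolutely and equals zero. Previous examples were confined to hyperplanes. We also prove that a smooth function on the affine Grassmannian is the $k$-plane transform of a continuous function if and only if it satisfies John's equations, with no growth or moment conditions. A sharp counterpart of the first result holds for great spheres. The proofs turn the description of the null space of the interior dual Radon transform into an approximation theorem of Runge type, which allows one to move the singularities of a function at infinity.
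\end{abstract}

\maketitle

\section{Introduction}

This paper settles the uniqueness problem, and the range problem for smooth data, for the $k$-plane transform
\[
(R_kf)(\tau)=\int_\tau f(x)\,d_\tau x,\qquad 1\le k\le n-1,
\]
on its natural domain $\D_k$. This domain consists of all continuous functions on $\R^n$ that are absolutely integrable over \emph{every} $k$-dimensional plane $\tau$.

The transform is injective under uniform conditions at infinity, for instance if $f(x)=O(|x|^{-\mu})$ with $\mu>k$, or $f\in L^p$ with $1\le p<n/k$; see \cite{H, Je, Ru}. For hyperplanes, some condition of this kind is known to be necessary. Zalcman \cite{Za} found in 1982 a nonzero entire function on $\C$ with zero integral over every line, and Armitage \cite{Ar} gave an elementary construction. Armitage and Goldstein \cite{AG} found a nonzero harmonic function on $\R^n$ with zero integral over every hyperplane. Bonilla \cite{Bo} showed that such functions are dense among all harmonic functions.

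To the best of our knowledge, the uniqueness problem has remained open for every $k<n-1$. Its first case reads:
\begin{quote}
\emph{Can a nonzero continuous function on $\R^3$ have an absolutely convergent zero integral over every line?}
\end{quote}
The hyperplane examples do not help directly. They are integrable on every hyperplane, and $R_k$ is injective on $L^1(\R^{n-1})$ when $k<n-1$. If an example on $\R^{k+1}$ is extended to $\R^n$ as a constant in the remaining variables, then integrability is lost on some $k$-planes. In fact, by the $L^1$ uniqueness theorem, a function in the null space of $R_k$ must be nonintegrable on every $(k+1)$-plane on which it does not vanish identically.

We prove that \emph{$R_k$ is noninjective on $\D_k$ for all $k$ and $n$}. Moreover, there is a nonzero harmonic function $f$ that decreases rapidly along each $k$-plane and satisfies
\[
\int_\tau Q(x)f(x)\,d_\tau x=0
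\]
for all $k$-planes $\tau$ and all polynomials $Q$; see Theorem \ref{harm}. Consequently, the smooth functions annihilated by $R_k$ are dense in $C^\infty(\R^n)$.

The classical range theorems concern decreasing functions. They involve moment conditions if $k=n-1$ and the ultrahyperbolic equations of John if $k<n-1$; see \cite{GGG, Go, H, Jo}. We show that \emph{a smooth function of $\tau$, of arbitrary growth, lies in $R_k(\D_k)$ if and only if it satisfies John's equations}; see Theorem \ref{main}. In particular, every smooth function on the manifold of hyperplanes is a Radon transform. Also, for every $k$ there is a smooth function whose integral over each $k$-plane equals $1$. Kolountzakis and Pfander \cite{KP} have recently proved that no nonnegative function has this property.

Our starting point is the work of Estrada and Rubin \cite{ER}. They proved that the functions $t^{m-2j}Y_m(\theta)$, where $Y_m$ is a spherical harmonic of degree $m$ and $1\le j\le m/2$, exhaust the null space of the interior dual Radon transform. They then carried this result over to other transforms of codimension one by projective equivalence. We use the fact that these functions are defined for \emph{all} $t$. It follows, in any codimension, that a null function given outside a neighborhood of a projective $(n-k-1)$-plane can be approximated by null functions that are singular only on that plane. We put the singular plane in the hyperplane at infinity and rotate it in small steps. A Wronskian argument provides a path along which it eventually stays clear of any given $k$-plane.

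The stepwise displacement is a version of Runge's pole pushing, which was used for the Radon transform in \cite{Ar}. The idea of choosing a path that eventually avoids each plane comes from \cite{Za, AG}, where the singular set follows a curve in $\R^n$.

Section 2 treats the null space and the range of an auxiliary operator that extends the dual Radon transform. The range theorem and the noninjectivity of $R_k$ are proved in Section 3. Harmonic null functions are constructed in Section 4. In Section 5 we pass to the sphere and show that the singular set of our examples has the least possible dimension.

\smallskip
\noindent{\bf Notation.} We put $\ell=n-k$ and write $x=(y,z)\in\R^k\times\R^\ell$, $Px=y$, $P^\perp x=z$. The manifold of all $k$-planes in $\R^n$ is $\Pi_{n,k}$. The unit sphere $S^k\subset\R^{k+1}$ has area $\sigma_k$ and normalized measure $d_*\theta$. The product $u\cdot v=\sum u_\nu v_\nu$ is bilinear also for complex vectors. For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. A function $f$ is \emph{rapidly decreasing on a set} $E$ if $(1+|x|)^s f(x)$ is bounded on $E$ for every $s$. Functions in the main theorems are real-valued. The constants $c$ and $N$ may change from line to line.

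\section{An Extension of the Dual Radon Transform}

Let $\M$ be the space of real $\ell\times(k+1)$ matrices $M=(M_{\nu p})$, where $1\le\nu\le\ell$ and $0\le p\le k$. For $0<r\le\infty$ and a function $G$ on the cylinder
\[
C_r=\{(\theta,z)\in S^k\times\R^\ell:\ |z|<r\},
\]
we define
\[
(TG)(M)=\int_{S^k}G(\theta,M\theta)\,d_*\theta,\qquad M\in\M,\quad \|M\|<r.
\]
If $\ell=1$, this is the dual Radon transform on a ball in $\R^{k+1}$. We call $G$ \emph{even} if $G(-\theta,-z)=G(\theta,z)$. Clearly, $TG$ depends only on the even part of $G$.

Let $\{Y_{m,\mu}\}$ be a real orthonormal basis of spherical harmonics in $L^2(S^k,d_*\theta)$, with $m$ the degree, and put
\[
G_{m,\mu}(z)=\int_{S^k}G(\theta,z)Y_{m,\mu}(\theta)\,d_*\theta .
\]
Since $Y_{m,\mu}$ is orthogonal to polynomials of lower degree, for every polynomial $Q$ we have
\begin{equation}\label{null}
T\big[Q(z)Y_{m,\mu}(\theta)\big]=0\quad\text{on }\M\qquad\text{if }\deg Q<m .
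\end{equation}

\subsection{The null space}

\begin{lemma}\label{ERlem} \cite[Theorem 3.6]{ER}
Let $\ell=1$, and let $g$ be an even locally integrable function on $C_r$ with $Tg=0$ almost everywhere. Then, almost everywhere on $(0,r)$, the coefficient $g_{m,\mu}(t)$ is zero if $m=0,1$, and is a linear combination of the powers $t^{m-2j}$, $1\le j\le m/2$, if $m\ge2$.
\end{lemma}

This yields an approximation theorem for every $\ell$.

\begin{proposition}\label{runge}
Let $G\in C^\infty(C_r)$ be even, and let $(TG)(M)=0$ for $\|M\|<r$. Then $G$ is the limit in $C^\infty(C_r)$ of even functions $G_N\in C^\infty(C_\infty)$ such that $TG_N=0$ on $\M$.
\end{proposition}

\begin{proof}
Fix a unit vector $v\in\R^\ell$. The function $g(\theta,t)=G(\theta,tv)$ is even. Its dual Radon transform at $\xi\in\R^{k+1}$, $|\xi|<r$, equals $(TG)(v\xi^{\mathsf T})=0$. By Lemma \ref{ERlem}, $G_{m,\mu}(tv)$ is a polynomial in $t\in[0,r)$ of degree at most $m-2$, and is zero if $m=0,1$.

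The function $G_{m,\mu}$ is smooth at $z=0$. Hence, on every ray from the origin, it coincides with its Taylor polynomial of degree $m-2$. Thus $G_{m,\mu}$ is itself a polynomial in $z$ of degree at most $m-2$. The sums
\[
G_N(\theta,z)=\sum_{m\le N}\sum_\mu G_{m,\mu}(z)Y_{m,\mu}(\theta)
\]
are therefore defined on $C_\infty$. They are even, and $TG_N=0$ by \eqref{null}. Finally, the Fourier--Laplace series of a smooth function converges with all derivatives in $(\theta,z)$, uniformly on compact sets.
\end{proof}

\subsection{The range}

If $G$ is smooth, then $\psi=TG$ satisfies
\begin{equation}\label{johnM}
\frac{\partial^2\psi}{\partial M_{\nu p}\,\partial M_{\nu' q}}
=\frac{\partial^2\psi}{\partial M_{\nu q}\,\partial M_{\nu' p}}
\qquad\text{for all }\nu,\nu',p,q.
\end{equation}
We need a converse. For $\ell=1$ the system is empty, and the converse follows from the surjectivity of the dual Radon transform \cite{He}. In general we use the Fundamental Principle of Ehrenpreis and Palamodov, in the case of a prime ideal.

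\begin{theorem}\label{FP} {\rm (\cite[Chapter VII]{Eh}, \cite[Chapter VI]{Pa})}
Let $I$ be a prime ideal of polynomials on $\C^d$ with zero set $V$. Suppose that $\psi\in C^\infty(\R^d)$ and $Q(-i\partial)\psi=0$ for all $Q\in I$. Then there is a complex Borel measure $\varkappa$ on $V$ such that
\[
\psi(M)=\int_V e^{i\,\Xi\cdot M}\,d\varkappa(\Xi)
\]
and $\int_V(1+|\Xi|)^s e^{s|\im\Xi|}\,d|\varkappa|(\Xi)<\infty$ for all $s>0$.
\end{theorem}

The ideal corresponding to \eqref{johnM} is generated by the $2\times2$ minors and is prime \cite[Theorem 2.11]{BV}. From now on $V$ is its zero set, which consists of the complex $\ell\times(k+1)$ matrices of rank at most one.

\begin{lemma}\label{expo}
Let $0<r<\infty$. There are complex-valued functions $G_\Xi\in C^\infty(C_r)$, Borel measurable in $\Xi\in V$, such that $(TG_\Xi)(M)=e^{i\,\Xi\cdot M}$ for $\|M\|<r$ and
\begin{equation}\label{est}
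\|G_\Xi\|_{C^s(C_r)}\le c\,(1+|\Xi|)^N e^{17r|\im\Xi|},\qquad s=0,1,\dots .
\end{equation}
Here $c$ and $N$ depend only on $s$, $r$ and the dimensions.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} Write $\Xi=\eta\,\zeta^{\mathsf T}$, where $\eta\in\C^\ell$ and
\[
\zeta=a+ib,\qquad a,b\in\R^{k+1},\quad a\cdot b=0,\quad |a|=1,\quad \beta:=|b|\le1 .
\]
To obtain $\zeta$, multiply the first nonzero row of $\Xi$ by a unimodular number that makes its bilinear square nonnegative, and divide by the length of the real part. For $\Xi=0$ take $\eta=0$ and a fixed real unit vector $\zeta$. These choices can be made Borel measurable. Since $|\im\Xi|^2=\beta^2|\re\eta|^2+|\im\eta|^2$, we have
\begin{equation}\label{norms}
|\eta|\le|\Xi|,\qquad |\im\eta|\le|\im\Xi|,\qquad \beta|\eta|\le|\im\Xi| .
\end{equation}
Put $\rho=\sqrt{\zeta\cdot\zeta}=\sqrt{1-\beta^2}$.

We regard $Y=Y_{m,\mu}$ as a homogeneous polynomial on $\C^{k+1}$. Let $b=\beta b_0$, where $b_0$ is a unit vector orthogonal to $a$. Then
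\[
Y(t_1a+t_2b_0)=\sum_{j=0}^m c_j(t_1+it_2)^j(t_1-it_2)^{m-j}.
\]
The $c_j$ are Fourier coefficients of $Y$ on a great circle, so $|c_j|\le\max_{S^k}|Y|$. Taking $(t_1,t_2)=(1,i\beta)$ gives $|Y(\zeta)|\le(m+1)(1+\beta)^m\max_{S^k}|Y|$. The number of the $Y_{m,\mu}$ and their $C^s$ norms grow polynomially in $m$. Hence the kernel $Z_m(\theta,\zeta)=\sum_\mu Y_{m,\mu}(\theta)Y_{m,\mu}(\zeta)$ satisfies
\begin{equation}\label{zonal}
\|Z_m(\cdot,\zeta)\|_{C^s(S^k)}\le c\,(1+m)^N(1+\beta)^m .
\end{equation}

\emph{Step 2: a solution.} For $u\in\C^{k+1}$ and $j\ge0$,
\begin{equation}\label{repr}
(\zeta\cdot u)^j=\sum_{m=0}^j\rho^{\,j-m}\int_{S^k}Z_m(\theta,\zeta)(\theta\cdot u)^j\,d_*\theta .
\end{equation}
Indeed, the terms with odd $j-m$ vanish, so both sides are homogeneous polynomials of degree $j$ in $\zeta$. They agree on $S^k$, where \eqref{repr} is the Fourier--Laplace expansion. Set
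\begin{equation}\label{series}
G_\Xi(\theta,z)=\sum_{m=0}^\infty Z_m(\theta,\zeta)\,E_m(\eta\cdot z),
\qquad E_m(w)=\sum_{j\ge m}\rho^{\,j-m}\frac{(iw)^j}{j!}.
\end{equation}
Since $0\le\rho\le1$,
\[
|E_m^{(\nu)}(w)|\le\sum_{j\ge\max(0,m-\nu)}\frac{|w|^j}{j!}\le4^{\nu-m}e^{4|w|}.
\]
By \eqref{zonal} and the inequality $\log2>1/2$, the $C^s(C_r)$ norm of the $m$th term in \eqref{series} is at most
\begin{equation}\label{term}
c\,(1+|\eta|)^s\,e^{4r|\eta|-m/2}.
\end{equation}
The same estimates show that the double series in $m$ and $j$ converges absolutely and uniformly. Applying \eqref{repr} with $u=M^{\mathsf T}\eta$, we get $(TG_\Xi)(M)=e^{i\zeta\cdot u}=e^{i\,\Xi\cdot M}$.

If $\beta>1/2$, then $|\eta|\le2|\im\Xi|$ by \eqref{norms}, and \eqref{est} follows from \eqref{term}.

\emph{Step 3: correction by null functions.} Let $\beta\le1/2$ and $m_0=8r|\eta|$. For $m\le m_0$ we replace $E_m(w)$ in \eqref{series} by $\rho^{-m}e^{i\rho w}$. The two functions differ by a polynomial of degree less than $m$. By \eqref{null}, $TG_\Xi$ does not change.

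By \eqref{term}, the terms with $m>m_0$ contribute at most $c(1+|\eta|)^s$ to the norm. Moreover,
\[
\frac{1+\beta}{\rho}=\Big(\frac{1+\beta}{1-\beta}\Big)^{1/2}\le e^{2\beta}.
\]
Hence, by \eqref{zonal}, the new terms contribute at most
\[
c\,(1+m_0)^{N+1}(1+|\eta|)^s\exp\big(2\beta m_0+r|\im\eta|\big).
\]
By \eqref{norms}, the exponent does not exceed $17r|\im\Xi|$.
\end{proof}

\begin{proposition}\label{solv}
Let $\psi\in C^\infty(\M)$ be a real solution of \eqref{johnM}, and let $0<r<\infty$. Then there is a real even function $G\in C^\infty(C_r)$ such that $(TG)(M)=\psi(M)$ for $\|M\|<r$.
\end{proposition}

\begin{proof}
Take $\varkappa$ from Theorem \ref{FP}. By \eqref{est}, the integral $\int_VG_\Xi\,d\varkappa(\Xi)$ defines a smooth function on $C_r$. By Fubini's theorem, $T$ maps it to $\psi$. It remains to take the even part of its real part.
\end{proof}

\section{The $k$-Plane Transform on $\R^n$}

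Let $\mathcal V$ be the set of tuples $v=(v_0,\dots,v_k)$ of vectors in $\R^n$ such that $v_1,\dots,v_k$ are linearly independent. With a function $\varphi$ on $\Pi_{n,k}$ we associate
\[
\Phi(v)=\frac{\varphi\big(v_0+\operatorname{span}(v_1,\dots,v_k)\big)}{|v_1\wedge\dots\wedge v_k|},\qquad v\in\mathcal V .
\]
The equality $\varphi=R_kf$ means that
\begin{equation}\label{param}
\Phi(v)=\int_{\R^k}f(v_0+y_1v_1+\dots+y_kv_k)\,dy .
\end{equation}
Let $v_{\nu p}$ be the $\nu$th coordinate of $v_p$. We say that $\varphi\in C^\infty(\Pi_{n,k})$ satisfies \emph{John's equations} if
\begin{equation}\label{john}
\frac{\partial^2\Phi}{\partial v_{\nu p}\,\partial v_{\nu' q}}
=\frac{\partial^2\Phi}{\partial v_{\nu q}\,\partial v_{\nu' p}},
\qquad 1\le\nu,\nu'\le n,\quad 0\le p,q\le k .
\end{equation}
This system is invariant under rotations of $\R^n$.

\begin{lemma}\label{nec}
If $f\in\D_k$ and $\varphi=R_kf$ is smooth, then \eqref{john} holds.
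\end{lemma}

\begin{proof}
For $f\in C_c^\infty$, one differentiates under the integral sign in \eqref{param}. By uniform approximation, \eqref{john} holds in the sense of distributions whenever $f$ is continuous and compactly supported.

Now let $f\in\D_k$, and let $J(v)$ be the integral \eqref{param} with $|f|$ in place of $f$. It is finite, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem, every nonempty open subset of $\mathcal V$ contains a ball on which $J$ is bounded. Take continuous compactly supported cutoffs $0\le\chi_j\le 1$ tending to $1$. On that ball, the integrals \eqref{param} of $\chi_jf$ converge to $\Phi$ pointwise and boundedly, hence as distributions. Thus \eqref{john} holds on a dense open set, and by continuity everywhere.
\end{proof}

The next lemma supplies the path of the singular plane. It uses the osculating flags of the rational normal curve, a familiar device in Schubert calculus \cite{EH}.

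\begin{lemma}\label{rot}
There are rotations $U_j\in SO(n)$, $j\ge3$, such that $U_j\to I$, $\|U_j-U_{j-1}\|\le c/j$, and the following holds. For every $k$-dimensional linear subspace $L\subset\R^n$ there is an index $j_L$ with
\begin{equation}\label{trans}
|v|\le j^{1/4}\,|PU_jv|\qquad\text{for all }v\in L,\ j\ge j_L .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\R^n$ let
\[
p_x(t)=\sum_{\nu=1}^n\frac{x_\nu t^{\nu-1}}{(\nu-1)!},\qquad
W(t)x=\big(p_x(t),p_x'(t),\dots,p_x^{(n-1)}(t)\big).
\]
Then $\det W(t)=1$ and $W(0)=I$. Orthonormalizing the rows, we get $W(t)=\Lambda(t)U(t)$, where $\Lambda(t)$ is lower triangular with positive diagonal and $U(t)\in SO(n)$. Both factors are smooth in $t$, and $U(0)=I$. Because $\Lambda(t)$ is lower triangular,
\[
|PW(t)x|\le c\,|PU(t)x|,\qquad 0\le t\le1 .
\]

Let $v_1,\dots,v_k$ be a basis of $L$. The determinant of the vectors $PW(t)v_p$ is the Wronskian of the linearly independent polynomials $p_{v_1},\dots,p_{v_k}$. It is a nonzero polynomial of degree at most $kn$. Its modulus is therefore at least a positive multiple of $t^{kn}$ for small $t>0$. For such $t$, Cramer's rule gives
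\[
|v|\le c_L\,t^{-kn}|PU(t)v|,\qquad v\in L .
\]
The rotations $U_j=U(1/\log j)$ have all the stated properties, because $(\log j)^{kn}=o(j^{1/4})$.
\end{proof}

We now connect $R_k$ with $T$ by the standard projective correspondence; cf. \cite{ER, GGG}. Write points of $\R^{n+1}$ as $X=(x_0,x)$. A function $F$ on a symmetric cone in $\R^{n+1}\setminus\{0\}$ will be called \emph{homogeneous} if
\[
F(\lambda X)=|\lambda|^{-k-1}F(X),\qquad \lambda\in\R\setminus\{0\}.
\]
For $\tau\in\Pi_{n,k}$, let $\Sigma_\tau\subset S^n$ be the unit sphere of the subspace spanned by the vectors $(1,x)$, $x\in\tau$. If $F$ is homogeneous and its restriction to $\Sigma_\tau$ is continuous, then $F(1,x)=O(|x|^{-k-1})$ on $\tau$, and central projection gives
\begin{equation}\label{proj}
\int_\tau F(1,x)\,d_\tau x=\frac{1}{2\sqrt{1+\operatorname{dist}(0,\tau)^2}}\int_{\Sigma_\tau}F\,d\sigma ,
\end{equation}
where $d\sigma$ is the surface element.

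For $U\in SO(n)$ and $0<r<\infty$ consider the cone
\[
\Omega(U,r)=\big\{(x_0,x):\ |P^\perp Ux|<r\,|(x_0,PUx)|\big\},
\]
and let $\Omega(U,\infty)$ be the union of these cones. We say that a smooth homogeneous function $F$ on $\Omega=\Omega(U,r)$ \emph{represents $\varphi$ in $\Omega$} if
\[
\int_\tau F(1,x)\,d_\tau x=\varphi(\tau)\qquad\text{whenever }\Sigma_\tau\subset\Omega .
\]

\begin{lemma}\label{cones}
Let $U\in SO(n)$ and $0<r<\infty$.

{\rm (i)} If $\varphi\in C^\infty(\Pi_{n,k})$ satisfies \eqref{john}, then some $F$ with $F(1,0)=1$ represents $\varphi$ in $\Omega(U,r)$. If $k=n-1$, this is true for every smooth $\varphi$.

{\rm (ii)} A function representing zero in $\Omega(U,r)$ is a limit in $C^\infty(\Omega(U,r))$ of functions representing zero in $\Omega(U,\infty)$.
\end{lemma}

\begin{proof}
By rotation invariance, we may take $U=I$. Identify $(x_0,y,z)$ with a point of $\R^{k+1}\times\R^\ell$. Restriction $F\mapsto G=F|_{C_r}$ is then a topological isomorphism from the smooth homogeneous functions on $\Omega(I,r)$ onto the even functions in $C^\infty(C_r)$.

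The inclusion $\Sigma_\tau\subset\Omega(I,r)$ holds exactly when $\tau$ is a graph
\[
z=M_0+y_1M_1+\dots+y_kM_k,
\]
where $M_0,\dots,M_k$ are the columns of a matrix $M\in\M$ with $\|M\|<r$. The substitution $\theta=(1,y)/\sqrt{1+|y|^2}$ gives
\[
\int_{\R^k}F(1,y,M_0+y_1M_1+\dots+y_kM_k)\,dy=\frac{\sigma_k}{2}\,(TG)(M).
\]
Thus $F$ represents $\varphi$ if and only if $(TG)(M)=\psi(M)$ for $\|M\|<r$, where
\[
\psi(M)=\frac{2}{\sigma_k}\,\Phi\big((0,M_0),(e_1,M_1),\dots,(e_k,M_k)\big)
\]
and $e_1,\dots,e_k$ is the standard basis of $\R^k$. All this is also true for $r=\infty$. Hence (ii) is Proposition \ref{runge}.

The function $\psi$ is smooth on $\M$. It satisfies \eqref{johnM} if \eqref{john} holds or if $\ell=1$. So Proposition \ref{solv} provides a function $F$ representing $\varphi$. By \eqref{null}, we may add to $G$ any spherical harmonic of degree $2$ in $\theta$, and in this way we achieve $F(1,0)=1$.
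\end{proof}

\begin{theorem}\label{main}
Let $1\le k\le n-1$ and $\varphi\in C^\infty(\Pi_{n,k})$. The following are equivalent.

{\rm (a)} $\varphi=R_kf$ for some $f\in\D_k$.

{\rm (b)} $\varphi$ satisfies John's equations \eqref{john}.

{\rm (c)} $\varphi=R_kf$ for some $f\in C^\infty(\R^n)$ such that $f(0)\ne0$ and
\[
|f(x)|\le c_\tau(1+|x|)^{-k-1}\quad\text{on each }\tau\in\Pi_{n,k}.
\]

In particular, taking $\varphi=0$, we see that $R_k$ is not injective on $\D_k$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemma \ref{nec}. Assume (b), and take $U_j$ from Lemma \ref{rot}.

\emph{Step 1: neighboring cones.} There is $j_0\ge3$ such that
\begin{equation}\label{incl}
\Omega(U_j,2\sqrt j)\subset\Omega(U_{j-1},5\sqrt{j-1}),\qquad j>j_0 .
\end{equation}
Indeed, put $r=2\sqrt j$. For large $j$ we have $\|U_j-U_{j-1}\|\le1/(8r)$. Let $X\in\Omega(U_j,r)$ and $A=|(x_0,PU_jx)|$. Then $|X|\le2rA$, so $|U_jx-U_{j-1}x|\le A/4$. Therefore
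\[
\frac{|P^\perp U_{j-1}x|}{|(x_0,PU_{j-1}x)|}\le\frac{r+1/4}{3/4}<2r\le5\sqrt{j-1}.
\]

\emph{Step 2: induction.} Consider the compact sets
\[
S_j=\big\{X\in S^n:\ |P^\perp U_jx|\le\sqrt j\,|(x_0,PU_jx)|\big\}\subset\Omega(U_j,2\sqrt j).
\]
We construct functions $F_j$, $j\ge j_0$, such that $F_j$ represents $\varphi$ in $\Omega(U_j,5\sqrt j)$ and
\begin{equation}\label{small}
|\partial^\alpha(F_j-F_{j-1})|\le2^{-j}\quad\text{on }S_j,\qquad|\alpha|\le j,\quad j>j_0 .
\end{equation}
Lemma \ref{cones}(i) gives $F_{j_0}$ with $F_{j_0}(1,0)=1$. Suppose that $F_{j-1}$ is known, and take any $\widetilde F$ representing $\varphi$ in $\Omega(U_j,5\sqrt j)$. By \eqref{incl}, the difference $F_{j-1}-\widetilde F$ represents zero in $\Omega(U_j,2\sqrt j)$. By Lemma \ref{cones}(ii), it can be approximated on $S_j$ within $2^{-j}$, together with its derivatives up to order $j$, by a function $H$ representing zero in $\Omega(U_j,\infty)$. We set $F_j=\widetilde F+H$.

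\emph{Step 3: the limit.} Since $U_j\to I$, every compact subset of $S^n\cap\Omega(I,\infty)$ lies in $S_j$ for all large $j$. By \eqref{small} and homogeneity, the $F_j$ converge with all derivatives, uniformly on compact subsets of $\Omega(I,\infty)$. This cone contains the hyperplane $x_0=1$. Hence
\[
f(x)=\lim_{j\to\infty}F_j(1,x)
\]
is a smooth function on $\R^n$. The point $(1,0)$ belongs to every $S_j$, so $|f(0)-1|\le2^{-j_0}<1$.

Fix a $k$-plane $\tau=a+L$, where $L$ is a linear subspace. A point of $\Sigma_\tau$ has the form $X=(x_0,x)$ with $x=x_0a+v$, $v\in L$. Put $A=|(x_0,PU_jx)|$. Then $|x_0|\le A$ and $|PU_jv|\le(1+|a|)A$. By \eqref{trans},
\[
|X|\le(1+|a|)|x_0|+|v|\le(1+|a|)(1+j^{1/4})A\le\sqrt j\,A
\]
for all large $j$, independently of $X$. Thus $\Sigma_\tau\subset S_j$ for all large $j$.

For these $j$, the integral of $F_j(1,\cdot)$ over $\tau$ equals $\varphi(\tau)$. By \eqref{small}, the $F_j$ converge uniformly on $\Sigma_\tau$. Homogeneity now gives $f(x)=O(|x|^{-k-1})$ on $\tau$, and \eqref{proj} gives $(R_kf)(\tau)=\varphi(\tau)$.
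\end{proof}

\begin{corollary}
{\rm (i)} Every smooth function on $\Pi_{n,n-1}$ is the Radon transform of a smooth function in $\D_{n-1}$.

{\rm (ii)} For every $1\le k\le n-1$ there is a smooth $f\in\D_k$ with $R_kf\equiv1$.
\end{corollary}

\begin{proof}
In the construction above, (b) was used only through Lemma \ref{cones}(i), which needs no equations when $k=n-1$. This proves (i). For $\varphi\equiv1$,
\[
\Phi(v)=\pi^{-k/2}\int_{\R^k}\exp\big(-|y_1v_1+\dots+y_kv_k|^2\big)\,dy .
\]
If $p=0$ or $q=0$, both sides of \eqref{john} vanish. The other equations follow by differentiation under the integral sign.
\end{proof}

\section{Harmonic Functions in the Null Space}

When $\varphi=0$, the approximation step can be carried out by a Taylor expansion in the angle of rotation. This preserves harmonicity and rapid decrease. Let
\[
K_r=\{x\in\R^n:\ |x|\le r|Px|\},\qquad r\ge1 .
\]
If $x\in K_r$ and $|\tilde x-x|\le|x|/(2r)$, then $|P\tilde x|\ge|Px|/2$, and hence
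\begin{equation}\label{ball}
\tilde x\in K_{2r+1},\qquad|\tilde x|\ge|x|/2 .
\end{equation}
By \eqref{ball} and the interior estimates, if a harmonic function is rapidly decreasing on every $K_r$, then so are its derivatives.

A $k$-plane is called \emph{transversal} if $P$ maps it bijectively onto $\R^k$. Outside a ball, such a plane lies in some $K_r$. The same ball and the same $r$ can be used for all nearby planes.

\begin{definition}
The space $\N$ consists of all harmonic functions $u$ on $\R^n$ that are rapidly decreasing on every $K_r$ and satisfy $\int_\tau Qu\,d_\tau x=0$ for all transversal $k$-planes $\tau$ and all polynomials $Q$.
\end{definition}

\begin{lemma}\label{seed}
There is a function $u\in\N$ with $u(0)=1$.
\end{lemma}

\begin{proof}
We modify a classical entire function of Mittag-Leffler type (cf. \cite{Ne}) and put
\[
E(w)=\int_0^\infty\exp\Big(sw-s\log s-\frac1s\Big)\,ds .
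\]
This function is entire and positive on $\R$. Let $0<\varepsilon<\pi$ and $\gamma=(\pi-\varepsilon)/2$. In the sector $|\arg s|\le\gamma$, the factor $\exp(-s\log s-1/s)$ decreases faster than any exponential at infinity and is $O(|s|^N)$ for every $N$. We may therefore integrate along the ray $\arg s=\gamma$. If $\varepsilon\le\arg w\le\pi$, then $\re(sw)\le-|s||w|\sin(\varepsilon/2)$ on this ray, and so $E(w)=O(|w|^{-N-1})$. By conjugation, $E$ is rapidly decreasing on every sector $\varepsilon\le|\arg w|\le\pi$.

Define
\[
h(y,t)=\int_{S^{k-1}}E(t+i\,\omega\cdot y)\,d_*\omega,\qquad(y,t)\in\R^k\times\R ,
\]
where for $k=1$ the integral is the mean of two values. The function $h$ is real and harmonic, and $h(0)>0$.

We claim that $h$ is rapidly decreasing on $\{t\le r|y|\}$ for every $r\ge1$. If $t\le-|y|$, then the argument of $E$ lies in the left half-plane and has modulus at least $|t|$, which suffices. Let $|t|\le r|y|$ and $y\neq 0$. The case $k=1$ is clear. If $k\ge2$, then
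\[
h(y,t)=c\int_{-1}^1E(t+i|y|s)(1-s^2)^{(k-3)/2}\,ds .
\]
We replace $[-1,1]$ by the polygonal path with vertices $-1$, $-1+i(r+1)$, $1+i(r+1)$, $1$. On this path, $t/|y|+is$ stays in a compact set that depends only on $r$ and does not meet $[0,\infty)$. The claim follows.

Consider a hyperplane $t=\xi\cdot y+b$ in $\R^{k+1}$. Choose Cartesian coordinates $(y',t')$ in which the half-space below it is $\{t'\le0\}$. Outside a compact set, $\{t'\le1\}$ is contained in $\{t\le(1+|\xi|)|y|\}$. Hence $h$ and its derivatives are rapidly decreasing on $\{t'\le0\}$. For a polynomial $Q$ put
\[
I_Q(t')=\int_{\R^k}Q(y')h(y',t')\,dy',\qquad t'\le0 .
\]
Integration by parts gives $I_Q''=-I_{\Delta Q}$, and $I_Q(t')\to0$ as $t'\to-\infty$. By induction on $\deg Q$, the function $I_Q$ is affine and therefore zero.

Finally, let $u(y,z)=h(y,z_1)/h(0)$. This harmonic function is rapidly decreasing on every $K_r$. The map $(y,z)\mapsto(y,z_1)$ takes a transversal $k$-plane affinely and bijectively onto a hyperplane of the kind just considered. Thus $u\in\N$.
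\end{proof}

\begin{lemma}\label{push}
Let $u\in\N$ and $r\ge1$, and let $B$ be a real skew-symmetric matrix with $\|B\|\le1/(32r)$. For any positive $s$, $a$ and $\varepsilon$ there is $\tilde u\in\N$ such that
\[
(1+|x|)^s\,|u(e^Bx)-\tilde u(x)|\le\varepsilon\qquad\text{if }x\in K_r\text{ or }|x|\le a .
\]
\end{lemma}

\begin{proof}
The operator $D=(Bx)\cdot\nabla$ maps $\N$ into itself. Indeed, it commutes with the Laplacian, and $Du$ is rapidly decreasing on every cone $K_{r'}$. If $\tau$ is transversal, then so is $e^{\lambda B}\tau$ for small real $\lambda$. Hence
\[
\int_\tau Q(x)\,u(e^{\lambda B}x)\,d_\tau x=0 .
\]
Outside a fixed ball these planes lie in one cone $K_{r'}$, so we may differentiate at $\lambda=0$. This gives $\int_\tau Q\,Du\,d_\tau x=0$.

If $w\in\C^n$, $|w|\le\rho/4$ and $\omega\in S^{n-1}$, then $\re\,[(w-\rho\omega)\cdot(w-\rho\omega)]\ge7\rho^2/16$. The Poisson formula for balls of radius $\rho$ therefore extends $u$ to an entire function on $\C^n$, with
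\begin{equation}\label{poisson}
|u(x+w)|\le c\max_{\tilde x\in\R^n,\ |\tilde x-x|\le\rho}|u(\tilde x)|,
\qquad x\in\R^n,\quad|w|\le\rho/4 ,
\end{equation}
where $c$ depends only on $n$. For complex $\lambda$ with $|\lambda|\le2$ we have
\[
|e^{\lambda B}x-x|\le4\|B\|\,|x|\le|x|/(8r).
\]
We apply \eqref{poisson} with $\rho=|x|/(2r)$ and use \eqref{ball}. It follows that $(1+|x|)^s|u(e^{\lambda B}x)|$ is bounded for $x\in K_r$, $|\lambda|\le2$. By continuity it is also bounded for $|x|\le a$, $|\lambda|\le2$. Let $A$ be a common bound. Cauchy's inequalities for the series
\[
u(e^{\lambda B}x)=\sum_{\nu=0}^\infty\frac{\lambda^\nu}{\nu!}(D^\nu u)(x)
\]
give $(1+|x|)^s|(D^\nu u)(x)|/\nu!\le2^{-\nu}A$ on both sets. Thus $\tilde u=\sum_{\nu\le N}D^\nu u/\nu!$ has the required property when $N$ is large.
\end{proof}

\begin{theorem}\label{harm}
Let $1\le k\le n-1$. There is a harmonic function $f$ on $\R^n$ with $f(0)=1$ and the following properties.

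{\rm (i)} The function $f$ and all its derivatives are rapidly decreasing on every $k$-plane and on every cone $K_r$.

{\rm (ii)} For every $\tau\in\Pi_{n,k}$ and every polynomial $Q$, we have $\int_\tau Qf\,d_\tau x=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{rot}, there is $j_0\ge3$ such that for $j>j_0$ we can write $U_{j-1}=e^{B_j}U_j$, where $B_j$ is skew-symmetric and $\|B_j\|\le c/j\le1/(32\sqrt j)$. Take $u_{j_0}$ from Lemma \ref{seed}. Given $u_{j-1}\in\N$, we obtain $u_j\in\N$ from Lemma \ref{push} with
\[
B=B_j,\qquad r=\sqrt j,\qquad s=a=j,\qquad\varepsilon=2^{-j}.
\]
The functions $f_j(x)=u_j(U_jx)$ then satisfy
\begin{equation}\label{diff}
|f_j(x)-f_{j-1}(x)|\le2^{-j}(1+|x|)^{-j},\qquad x\in A_j,
\end{equation}
where $A_j=\{x:|x|\le\sqrt j\,|PU_jx|\}\cup\{x:|x|\le j\}$. Also, $f_j$ is rapidly decreasing on $A_j$. By \eqref{diff}, the $f_j$ converge locally uniformly to a harmonic function $f$ with $f(0)\ne0$.

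Each $K_r$ lies in $A_j$ for all large $j$, because $U_j\to I$. The same is true of the tube $\{x:\operatorname{dist}(x,\tau)\le1\}$ around any $k$-plane $\tau=a+L$. Indeed, a point of the tube has the form $x=v+w$ with $v\in L$ and $|w|\le c$. By \eqref{trans},
\[
|x|\le c+j^{1/4}\big(|PU_jx|+c\big).
\]
If $j$ is large and $|x|>j$, this implies $|x|\le2j^{1/4}|PU_jx|\le\sqrt j\,|PU_jx|$.

Write $f=f_J+\sum_{j>J}(f_j-f_{j-1})$ with $J$ arbitrarily large. By \eqref{diff}, $f$ is rapidly decreasing on every cone $K_r$ and on every such tube. The interior estimates now give (i).

By \eqref{trans}, the plane $U_j\tau$ is transversal for large $j$, and so $\int_\tau Qf_j\,d_\tau x=0$. By \eqref{diff}, $Qf_j\to Qf$ in $L^1(\tau)$. This proves (ii). It remains to divide $f$ by $f(0)$.
\end{proof}

\begin{corollary}
The real analytic functions in the null space of $R_k$ are dense in $C^\infty(\R^n)$. The harmonic functions in this null space are dense among all harmonic functions on $\R^n$ in the topology of locally uniform convergence.
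\end{corollary}

\begin{proof}
Take $f$ from Theorem \ref{harm}. For a polynomial $Q$, the functions $Q(x)f(\varepsilon x)$ lie in the null space and tend to $Q$ in $C^\infty(\R^n)$ as $\varepsilon\to0$. This gives the first statement.

The functions $f(a+Ux)$, with $a\in\R^n$ and $U\in O(n)$, also lie in the null space. Their closed linear span $\mathcal W$ is invariant under $O(n)$ and under differentiation. The spaces $\HH_m$ of homogeneous harmonic polynomials of degree $m$ are irreducible and pairwise inequivalent under $O(n)$. Hence $\HH_m\subset\mathcal W$ whenever the Taylor component of $f$ of degree $m$ is nonzero. This happens for infinitely many $m$, since $f$ is not a polynomial. By differentiation, $\mathcal W$ contains every $\HH_m$, and thus all harmonic functions.
\end{proof}

\section{The Funk Transform for Great $k$-Spheres}

An even continuous function on $S^n$ is determined by its integrals over great $k$-spheres; see \cite{H}. We now find how large a singular set must be for this to fail. Let
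\[
\Gamma=\{(x_0,x)\in S^n:\ x_0=0,\ Px=0\}.
\]
This is a great sphere of dimension $n-k-1$.

\begin{theorem}\label{sphere}
Let $1\le k\le n-1$.

{\rm (i)} There is an even function $g$ on $S^n$, smooth and not identically zero on $S^n\setminus\Gamma$, whose restriction to every great $k$-sphere is smooth and has zero integral.

{\rm (ii)} Let $E=-E$ be a closed subset of $S^n$ whose $(n-k-1)$-dimensional Hausdorff measure is zero. If an even continuous function $g$ on $S^n\setminus E$ has zero integral over every great $k$-sphere that misses $E$, then $g=0$.
\end{theorem}

\begin{proof}
(i) Take $f$ from Theorem \ref{harm} and set
\begin{equation}\label{lift}
g(x_0,x)=|x_0|^{-k-1}f(x/x_0)\quad(x_0\ne0),\qquad g(0,x)=0 .
\end{equation}
Near a point of the equator $x_0=0$ outside $\Gamma$, the vector $x/x_0$ stays in a fixed cone $K_r$. On $\Sigma_\tau$ it stays in $\tau$. In both cases, Theorem \ref{harm}(i) shows that $g$ and all its derivatives tend to zero faster than any power of $x_0$. Thus $g$ is smooth on $S^n\setminus\Gamma$, and so is its restriction to each $\Sigma_\tau$. The integral over $\Sigma_\tau$ vanishes by \eqref{proj}. All other great $k$-spheres lie in the equator, where $g=0$.

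(ii) A random great $(k+1)$-sphere meets a given ball of radius $\delta$ with probability at most $c\,\delta^{n-k-1}$. Indeed, this probability is the normalized volume of the $\delta$-neighborhood of a fixed great $(k+1)$-sphere. Covering $E$ by small balls, we see that almost every great $(k+1)$-sphere misses $E$. (If $k=n-1$, then $E$ is empty.) On each such sphere $g=0$, by the injectivity of the classical Funk transform. These spheres have dense union, and $g$ is continuous.
\end{proof}

\begin{remark}
The function in Theorem \ref{harm} decreases rapidly outside every conical neighborhood of the set of directions $S^{n-1}\cap\ker P$. This set has finite $(n-k-1)$-dimensional measure, and it cannot be replaced by a set of measure zero. Indeed, let $f\in\D_k$ and $R_kf=0$. Suppose that $f(x)=o(|x|^{-k-1})$, locally uniformly for directions outside a closed symmetric set of $(n-k-1)$-dimensional measure zero. Then Theorem \ref{sphere}(ii), applied to \eqref{lift}, gives $f=0$.
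\end{remark}

\section{Conclusion}

On the domain $\D_k$, the transform $R_k$ has a dense null space, and John's equations are the only restriction on smooth data. Two questions are left open. Our construction does not estimate the growth of the null functions near the exceptional directions, and we do not know the least possible growth. Nor do we know whether a nonzero continuous function on the hyperbolic space can have an absolutely convergent zero integral over every totally geodesic $k$-plane. Projective equivalence would require a null function that vanishes outside a ball, and the approximations used here do not preserve supports.

\begin{thebibliography}{99}

\bibitem{Ar} D. H. Armitage, \emph{A non-constant continuous function on the plane whose integral on every line is zero}, Amer. Math. Monthly \textbf{101} (1994), 892--894.

\bibitem{AG} D. H. Armitage and M. Goldstein, \emph{Nonuniqueness for the Radon transform}, Proc. Amer. Math. Soc. \textbf{117} (1993), 175--178.

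\bibitem{Bo} A. Bonilla, \emph{``Counterexamples'' to the harmonic Liouville theorem and harmonic functions with zero nontangential limits}, Colloq. Math. \textbf{83} (2000), 155--160.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{Eh} L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley-Interscience, 1970.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{ER} R. Estrada and B. Rubin, \emph{Null spaces of Radon transforms}, arXiv:1504.03766 (2015).

\bibitem{GGG} I. M. Gelfand, S. G. Gindikin and M. I. Graev, \emph{Selected Topics in Integral Geometry}, Amer. Math. Soc., 2003.

\bibitem{Go} F. B. Gonzalez, \emph{On the range of the Radon $d$-plane transform and its dual}, Trans. Amer. Math. Soc. \textbf{327} (1991), 601--619.

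\bibitem{H} S. Helgason, \emph{Integral Geometry and Radon Transforms}, Springer, 2011.

\bibitem{He} A. Hertle, \emph{On the range of the Radon transform and its dual}, Math. Ann. \textbf{267} (1984), 91--99.

\bibitem{Je} S. R. Jensen, \emph{Sufficient conditions for the inversion formula for the $k$-plane Radon transform in $\R^n$}, arXiv:math/0208129 (2002).

\bibitem{Jo} F. John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. \textbf{4} (1938), 300--322.

\bibitem{KP} M. N. Kolountzakis and G. E. Pfander, \emph{Functions with comparable integrals on all $k$-planes}, arXiv:2608.24128 (2026).

\bibitem{Ne} D. J. Newman, \emph{An entire function bounded in every direction}, Amer. Math. Monthly \textbf{83} (1976), 192--193.

\bibitem{Pa} V. P. Palamodov, \emph{Linear Differential Operators with Constant Coefficients}, Springer, 1970.

\bibitem{Ru} B. Rubin, \emph{On the Funk--Radon--Helgason inversion method in integral geometry}, arXiv:1207.5178 (2012).

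\bibitem{Za} L. Zalcman, \emph{Uniqueness and nonuniqueness for the Radon transform}, Bull. London Math. Soc. \textbf{14} (1982), 241--245.

\end{thebibliography}

\end{document}
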